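\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title[Prime values of partially linear polynomials]{The Bateman--Horn conjecture for polynomials that are linear in a block of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the Bateman--Horn conjecture for every polynomial of degree $d$ that is linear in a block of variables, provided that the degree $d-1$ parts of the coefficients of these variables cut out a variety of codimension at least $d$. For multilinear forms, codimension greater than $d/2$ suffices. The earlier general result, due to Destagnol and Sofos, requires a number of variables exponential in $d$. As applications, we obtain prime number theorems for the permanent and the hafnian.
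\end{abstract}

\maketitle

\section{Introduction}

In \cite{DS}, Destagnol and Sofos studied the Bateman--Horn conjecture in several variables. Let $f\in\Z[x_1,\ldots,x_N]$ be irreducible over $\Q$, of degree $d$. The conjecture predicts that for every box $\cB\subset\R^N$, as $B\to\infty$,
\begin{equation}\label{BH}
\#\{x\in\Z^N\cap B\cB : |f(x)|\text{ is prime}\}
=\big(\fS(f)\operatorname{vol}(\cB)+o(1)\big)\frac{B^N}{d\log B},
\end{equation}
where
$$\fS(f)=\prod_p\frac{1-p^{-N}\#\{x\in\mathbb F_p^N: f(x)=0\}}{1-1/p}.$$
They proved this, on boxes where the leading form of $f$ is positive, when the singular locus of that form has codimension at least $\max\{4,(d-1)2^{d-1}+1\}$. Results in fewer variables typically rely on a number field or on a large symmetry group, as for incomplete norm forms \cite{Maynard}, determinants and Pfaffians \cite{KW}.

We replace the exponential threshold by a linear one for polynomials of the shape
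\begin{equation}\label{shape}
f(y,z)=g_0(z)+y_1g_1(z)+\cdots+y_ng_n(z),\qquad g_i\in\Z[z_1,\ldots,z_m].
\end{equation}
If $f$ has degree $d$, we write $G_i$ for the homogeneous part of degree $d-1$ of $g_i$, for $1\le i\le n$, and $R(f)$ for the codimension in $\C^m$ of the common zero set of $G_1,\ldots,G_n$.

\begin{thm}\label{thm_main}
Let $f$ be a polynomial of the shape \eqref{shape}, of degree $d\ge2$. If $R(f)\ge d$, then \eqref{BH} holds for every box.
\end{thm}

The product $\fS(f)$ converges absolutely, and it is positive unless some prime divides all values of $f$. The theorem already applies in $2d$ variables: one can take any $d$ forms $g_1,\ldots,g_d$ of degree $d-1$ in $d$ variables with nonzero resultant, and any $g_0$ of degree at most $d$. Some hypothesis on the $g_i$ is to be expected, since the case $g_1=\cdots=g_n=0$ is the full conjecture. We do not know how far ours can be relaxed.

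\begin{question}
Does \eqref{BH} hold whenever $f$ has the shape \eqref{shape} and $R(f)\ge2$?
\end{question}

We can halve the threshold when all the variables belong to linear blocks. The \emph{geometric rank} \cite{KMZ} of a $d$-linear form $F(x^{(1)},\ldots,x^{(d)})$ is the codimension of the variety of those $(x^{(1)},\ldots,x^{(d-1)})$ for which the linear form $F(x^{(1)},\ldots,x^{(d-1)},\cdot)$ is zero.

\begin{thm}\label{thm2}
Let $d\ge2$, and let $f$ be an integer polynomial in $d$ blocks of variables, of degree at most one in each block. If the $d$-linear part of $f$ has geometric rank greater than $d/2$, then \eqref{BH} holds for every box.
\end{thm}

These theorems cover the permanent and the hafnian in every size; see Proposition~\ref{last_prop}.

In both proofs we fix $z$ and apply the circle method to the linear variables only, so that no Weyl differencing is needed. The minor arcs are then governed by the integer relations among $g_1(z),\ldots,g_n(z)$. We control them by proving the following two statements.
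\begin{enumerate}
\item[i)] If $h_1,\ldots,h_d$ have degree $d-1$ and their leading forms are a regular sequence, then for almost all $z$ of size $B$ the integers $h_i(z)$ satisfy $d-1$ independent linear relations of size at most $B^{1+\varepsilon}$.
\item[ii)] A $d$-linear form of geometric rank greater than $d$ has at most the expected number of integer zeros, up to logarithms, in slightly lopsided boxes.
\end{enumerate}
For i), we show that a gap in the successive minima of the lattice of relations, occurring for many $z$, would produce a Koszul cycle of impossibly small degree. For ii), we shrink the blocks one at a time. Theorem~\ref{thm_main} follows from i), and Theorem~\ref{thm2} follows by applying ii) to the sum of two copies of the form.

\section{Review of lattices, sieves and exponential sums}

We write $|\cdot|$ for the sup norm, $\|\xi\|$ for the distance from $\xi\in\R^n$ to $\Z^n$, and $e(t)=\exp(2\pi it)$. We put $[X]^m=\{z\in\Z^m:|z|\le X\}$. The \emph{density} of a set of integer points in a box is the proportion of the integer points of the box that it contains. Implied constants never depend on $B$, and \emph{bounded} means bounded independently of $B$.

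Let $L\subset\Z^s$ be a lattice with successive minima $1\le\lambda_1\le\lambda_2\le\cdots$. Standard results in the geometry of numbers (see \cite{Cassels}) give, with constants depending only on $s$,
\begin{equation}\label{lattice}
\prod_i\lambda_i\asymp\det L,\qquad
\#\{v\in L:|v|\le X\}\asymp\prod_i(1+X/\lambda_i).
\end{equation}
For $0\ne a\in\Z^s$, the lattice $a^\perp=\{v\in\Z^s:a\cdot v=0\}$ has rank $s-1$ and determinant $O(|a|)$. For $X\ge1$, its density in $[X]^s$ is therefore
\begin{equation}\label{nu}
\nu_a(X)\asymp\frac1X\prod_{i=1}^{s-1}\Big(\frac1X+\frac1{\lambda_i(a^\perp)}\Big).
\end{equation}

By the \emph{Schwartz--Zippel bound} we mean the following fact: the integer points of a variety of bounded degree and codimension $c$ have density $O(Y^{-c})$ in any box whose sides are at least $Y\ge1$. In the next lemma we set $\gcd(0,\ldots,0)=\infty$.

\begin{lem}\label{lem_sieve}
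Let $h$ and $h_1,\ldots,h_s$ be fixed polynomials in $\Z[z_1,\ldots,z_m]$, and let $2\le Y\le B^{1/2}$.
\begin{enumerate}
\item[a)] If $\deg h=k\ge1$, then the set where $|h(z)|\le B^k/Y$ has density $O(Y^{-1/k})$ in $[B]^m$.
\item[b)] If the common zero set of the $h_i$ has codimension at least $2$, then there is $c>0$, independent of $B$ and $Y$, such that the set where $\gcd(h_1(z),\ldots,h_s(z))>Y$ has density $O(Y^{-c})$ in $[B]^m$.
\end{enumerate}
\end{lem}

\begin{proof}
After a change of variables in ${\rm GL}_m(\Z)$, the coefficient of $z_1^k$ in $h$ is nonzero. Fix the other variables and factor $h$ over $\C$. If $|h(z)|\le B^k/Y$, then $z_1$ is within $O(BY^{-1/k})$ of a root, which gives a). The same argument over $\overline{\Q}_p$ shows that the condition $p^j\mid h(z)$ has density $O(p^{-j/k})$ modulo $p^j$.

In b) we may assume that no $h_i$ is a nonzero constant. Let $\delta(r)$ be the proportion of $z$ modulo $r$ at which all the $h_i$ vanish. This function is multiplicative, and $\delta(p^j)\ll\min(p^{-2},p^{-j/k})$, where $k$ is the degree of a nonzero $h_i$. Hence $\sum_r\delta(r)r^c$ converges for $c=1/(4k)$. By Ekedahl's sieve \cite[Theorem~3.3]{Bhargava}, the set where some prime $p>Y$ divides all the $h_i(z)$ has density $O(1/Y+1/B)$. At any other point where the gcd exceeds $Y$, it has a divisor in $(Y,Y^2]$. Since $Y^2\le B$, such points have density $\ll\sum_{r>Y}\delta(r)\ll Y^{-c}$.
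\end{proof}

Put $\vartheta(k)=\log|k|$ if $|k|$ is prime, and $\vartheta(k)=0$ otherwise. Put $\vartheta_q(k)=q/\varphi(q)$ if $\gcd(k,q)=1$, and $\vartheta_q(k)=0$ otherwise. Given $d\ge2$ and a constant $C$, define
$$E_q(\alpha)=\sum_{|k|\le CB^d}\big(\vartheta(k)-\vartheta_q(k)\big)e(-k\alpha).$$
We call $\alpha\in\R/\Z$ \emph{major} if $\alpha=u/r+\beta$ with $\gcd(u,r)=1$, $1\le r\le B^{1/4}$ and $|\beta|\le B^{1/4-d}$. We denote by $\fm$ the set of all other $\alpha$.

\begin{lem}\label{lem_primes}
Fix $A,A'>0$, and let $q\le(\log B)^A$. For all $u\in\Z$ and $\beta\in\R$, we have
$$E_q(u/q+\beta)\ll(1+B^d|\beta|)\frac{B^d}{(\log B)^{A'}}.$$
Moreover, $E_q(\alpha)\ll B^{d-1/9}$ for $\alpha\in\fm$, and $\int_0^1|E_q|^2\ll B^d(\log B)^2$.
\end{lem}

\begin{proof}
The first estimate follows from the Siegel--Walfisz theorem by partial summation, and the last one from Parseval's identity. If $\alpha\in\fm$, Dirichlet's theorem gives a reduced fraction $u/r$ with $|\alpha-u/r|\le r^{-2}$ and $B^{1/4}<r\le B^{d-1/4}$. Vinogradov's estimate \cite[Chapter~25]{Davenport} states that
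$$\sum_{p\le x}(\log p)e(p\alpha)\ll\big(xr^{-1/2}+x^{4/5}+(xr)^{1/2}\big)(\log x)^4,$$
so $\vartheta$ contributes $O(B^{d-1/8}(\log B)^4)$. Summing geometric series, we see that $\vartheta_q$ contributes $O(q/\|q\alpha\|)=O(B^{d-1/4})$.
\end{proof}

\section{Proofs of the main results}

We first reduce both theorems to estimates on $\fm$. We write $g=(g_1,\ldots,g_n)$.

\begin{prop}\label{prop_criterion}
Let $f$ be as in \eqref{shape}, of degree $d\ge2$, with $R(f)\ge2$. Fix $A,\varepsilon>0$ and put $Q=(\log B)^A$. For each large $B$, let $\Omega\subset[B]^m$ be a set of density $1-O((\log B)^{-2})$ on which
\begin{equation}\label{good}
\gcd g(z)\le Q\qquad\text{and}\qquad|g(z)|\gg B^{d-1}/Q.
\end{equation}
Let $\mu(\alpha)$ be the density in $[B]^m$ of $\{z\in\Omega:\|\alpha g(z)\|\le B^{\varepsilon-1}\}$. If either
$$\int_\fm\mu\ll B^{-d+1/10}\qquad\text{or}\qquad\int_\fm\mu^2\ll B^{-d-c}\ \text{ for some }c>0,$$
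then \eqref{BH} holds for every box.
\end{prop}

\begin{proof}
After rescaling, we may assume that $\cB=\cB'\times\cB''\subset(-1,1)^n\times(-1,1)^m$. By Lemma~\ref{lem_sieve}a), we have $\log|f|\sim d\log B$ outside a set of density $O((\log B)^{-2})$. It thus suffices to evaluate the sum of $\vartheta(f)$ up to $o(B^{n+m})$, and in this sum we may discard all $z\notin\Omega$. Since $\vartheta\ge0$, we may also approximate the indicator function of $\cB'$ from both sides by smooth functions $w$ supported in $(-1,1)^n$. With $\Omega'=\Omega\cap B\cB''$, we must show that
\begin{equation}\label{goal}
\sum_{z\in\Omega'}\sum_yw(y/B)\vartheta(f(y,z))=\Big(\fS(f)\operatorname{vol}(\cB'')\int w+o(1)\Big)B^{n+m}.
\end{equation}

Choose $C$ so that $|f|\le CB^d$ on $[B]^{n+m}$. By Poisson summation, for every $K>0$,
$$W(\xi):=\sum_yw(y/B)e(\xi\cdot y)\ll_KB^n(1+B\|\xi\|)^{-K}.$$
For $z\in\Omega$, put $a=g(z)$ and $q=q(z)=\gcd(a)$. As $f(y,z)\equiv g_0(z)\pmod q$, we have
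\begin{equation}\label{circle}
\sum_yw(y/B)\big(\vartheta(f(y,z))-\vartheta_q(g_0(z))\big)=\int_0^1W(\alpha a)e(\alpha g_0(z))E_q(\alpha)\,d\alpha.
\end{equation}

Suppose that $\alpha=u/r+\beta$ is major, so that $|\beta a|\ll B^{-3/4}$. If $r\nmid q$, then $\|\alpha a\|\gg B^{-1/4}$, and $W(\alpha a)$ is smaller than any fixed negative power of $B$. There are $q$ fractions with $r\mid q$, and for these $\|\alpha a\|=|\beta a|\gg|\beta|B^{d-1}/Q$. By Lemma~\ref{lem_primes}, their contribution to \eqref{circle} is
$$\ll\frac{QB^{n+d}}{(\log B)^{A'}}\int_\R\frac{1+B^d|\beta|}{(1+B^d|\beta|/Q)^3}\,d\beta\ll\frac{Q^3B^n}{(\log B)^{A'}},$$
which is $o(B^n)$ if $A'>3A$. The contribution of $\fm$, summed over $z\in\Omega$, is
$$\ll1+B^{n+m}\sum_{q\le Q}\int_\fm\mu\,|E_q|.$$
This is $o(B^{n+m})$. Under the first hypothesis we use the pointwise bound in Lemma~\ref{lem_primes}, and under the second we use the $L^2$ bound and the Cauchy--Schwarz inequality.

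It remains to average $\vartheta_{q(z)}(g_0(z))=\prod_p\psi_p(z)$, where $\psi_p(z)=\vartheta_p(g_0(z))$ if $p\mid g(z)$, and $\psi_p(z)=1$ otherwise. For fixed $z$, the proportion of $y$ modulo $p$ with $p\nmid f(y,z)$ is $(1-1/p)\psi_p(z)$. Hence the mean $\sigma_p$ of $\psi_p$ modulo $p$ is the factor at $p$ of $\fS(f)$. Since $R(f)\ge2$, the zero set of $g$ has codimension at least $2$, and so $\sigma_p=1+O(p^{-2})$.

For fixed $P$, the mean of the periodic function $\prod_{p\le P}\psi_p$ over $\Omega'$ tends to $\prod_{p\le P}\sigma_p$. This function differs from $\prod_p\psi_p$ only if $q(z)>P$, and then by $O(\log q(z))$. Applying Lemma~\ref{lem_sieve}b) in dyadic ranges between $P$ and $Q$, we see that the mean difference is $O(P^{-c'}\log P)$ for some $c'>0$. Letting $P\to\infty$ gives \eqref{goal}.
\end{proof}

The next two proofs take place along a sequence of integers $B\to\infty$. We call a subset of a box \emph{large} if its density is $B^{-o(1)}$. A function is \emph{rational} on a set if it agrees there with a quotient of polynomials over $\Q$ of bounded degree, whose denominator has no zero on the set. The coefficients may depend on $B$. The following interpolation argument is of a kind familiar from low-degree testing.

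\begin{lem}\label{lem_glue}
Fix $s$ and $D$, and let $T$ be at least a fixed positive power of $B$. Let $S\subset\{0,\ldots,T-1\}^s$ be large, and let $\phi\colon S\to\Q$. Suppose that for every line parallel to a coordinate axis, with coordinate $t$, there are $a,b\in\Q[t]$ of degree at most $D$, with $b\ne0$, such that $a=\phi b$ at all points of $S$ on the line. Then $\phi$ is rational on a large subset of $S$.
\end{lem}

\begin{proof}
We show by induction on $j$ that, after passing to a large subset, $\phi$ is rational on each slice obtained by fixing all but the first $j$ coordinates, with a uniform bound on the degrees. This is trivial for $j=0$. Assume it for some $j<s$, and write points as $(x,t,w)$, where $t$ is the coordinate with index $j+1$. On each line in the $t$-direction, remove the zeros of its polynomial $b$. This removes a set of density at most $D/T$, so we still have a set $S$ of density $\delta=B^{-o(1)}$.

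Let $K=2D+1$. By convexity, a proportion at least $\delta^{K+1}$ of the tuples $(x,w,t,t_1,\ldots,t_K)$ have $(x,t,w)$ and all the $(x,t_i,w)$ in $S$. The tuples with two equal $t_i$ have proportion $O(1/T)$. We can therefore choose distinct $t_1,\ldots,t_K$, depending only on $w$, so that
$$S'=\{(x,t,w)\in S:(x,t_i,w)\in S\text{ for all }i\}$$
is large. The equations $\tilde a(t_i)=\phi(x,t_i,w)\tilde b(t_i)$ are $K$ linear conditions on the $K+1$ coefficients of two polynomials $\tilde a,\tilde b$ of degree at most $D$. Cramer's rule gives a nonzero solution by one of boundedly many formulas in the minors of this system. After shrinking $S'$, the same formula works at all of its points. By induction, for fixed $w$, the coefficients of $\tilde a$ and $\tilde b$ are rational in $x$.

The polynomial $\tilde ab-a\tilde b$ has degree at most $2D$ and $K$ roots, so it is zero. As $b\ne0$ and $(\tilde a,\tilde b)\ne0$, it follows that $\tilde b\ne0$. After we remove the zeros of $\tilde b$ on each line, we have $\phi=\tilde a/\tilde b$ on $S'$, which completes the induction.
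\end{proof}

We can now prove statement i) from the Introduction.

\begin{prop}\label{prop_relations}
Let $d\ge2$, and let $h=(h_1,\ldots,h_d)$ be polynomials of degree $d-1$ in $\Z[z_1,\ldots,z_m]$ whose leading forms $H=(H_1,\ldots,H_d)$ define a variety of codimension $d$. For every $\varepsilon>0$ there is $c>0$ such that, for $z\in[B]^m$ outside a set of density $O(B^{-c})$, we have $h(z)\ne0$ and
$$\lambda_{d-1}\big(h(z)^\perp\big)\le B^{1+\varepsilon}.$$
\end{prop}

\begin{proof}
Write $\lambda_i(z)$ for the minima of $h(z)^\perp$. If the assertion fails, then along a sequence of integers $B\to\infty$ there are large sets $Z\subset[B]^m$ on which $h(z)\ne0$ and $\lambda_{d-1}(z)>B^{1+\varepsilon}$. By \eqref{lattice}, we have $\prod_i\lambda_i(z)\ll B^{d-1}$, and thus $\lambda_1(z)\ll B$. It follows that $d\ge3$ and that two consecutive minima have ratio at least $B^{\varepsilon/d}$. Put $\gamma=\varepsilon/(3d)$. By pigeonholing among $O(\log B)$ possibilities, we may assume that there are a fixed $k$ with $1\le k\le d-2$, and a power of two $X=X(B)$, such that
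\begin{equation}\label{gap}
\lambda_k(z)\le XB^{-\gamma}\qquad\text{and}\qquad\lambda_{k+1}(z)\ge XB^\gamma\qquad\text{for all }z\in Z.
\end{equation}
In particular, $XB^\gamma\ll B^{d-1}$.

The vectors of $h(z)^\perp$ of norm less than $XB^\gamma$ span a subspace $M(z)\subset\Q^d$ of dimension $k$. The wedge product of vectors realizing the first $k$ minima is an integral Pl\"ucker vector of $M(z)$, of norm
\begin{equation}\label{height}
\ll\lambda_1(z)\cdots\lambda_k(z)\ll B^{d-1}/\lambda_{d-1}(z)\le B^{d-2}.
\end{equation}
After shrinking $Z$, one fixed Pl\"ucker coordinate, with index $I_0$, is nonzero throughout $Z$. Let $\phi(z)=(\phi_I(z))_I\in\bigwedge^k\Q^d$ be the Pl\"ucker vector of $M(z)$ with $\phi_{I_0}(z)=1$. We will prove two claims about $\phi$, the first local and the second global.

\begin{claim}\label{claim_local}
There are constants $D$ and $\eta>0$ with the following property. For all $u,v\in[B^2]^m$ and all $I$, there are $a,b\in\Q[t]$ of degree at most $dD$, with $b\ne0$, such that $a(t)=\phi_I(u+tv)b(t)$ for every $t$ in
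$$\cT=\{t\in\Z:0\le t\le B^\eta,\ u+tv\in Z\}.$$
\end{claim}

\begin{claim}\label{claim_global}
All the $\phi_I$ are rational on a common large subset of $Z$.
\end{claim}

To prove Claim~\ref{claim_local}, fix an integer $D>5d^2/\gamma$ and put $\eta=\gamma/(3dD^2)$. If $\#\cT\le dD$, we take $b=1$ and interpolate. Otherwise, choose distinct $t_1,\ldots,t_D\in\cT$, and put $\Delta=\prod_{i<j}(t_j-t_i)$. Let $L_j=h(u+t_jv)^\perp$, and let $N_j$ be the number of vectors in $L_j$ of norm at most $X$. For each choice of such vectors $r_j\in L_j$, Lagrange interpolation gives a unique $y(t)\in\Z[t]^d$ of degree less than $D$ with $y(t_j)=\Delta r_j$ for all $j$. It satisfies
\begin{equation}\label{small}
|y(t)|\ll B^{\eta D^2}X=B^{\gamma/(3d)}X\qquad\text{for }|t|\le B^\eta.
\end{equation}
The polynomial $y(t)\cdot h(u+tv)$ has degree at most $D+d-2$ and vanishes at $t_1,\ldots,t_D$. It is therefore determined by its values at $-1,\ldots,-(d-1)$, which are integers of size $O(B^{3(d-1)})$. Hence there are $\gg B^{-3d^2}\prod_jN_j$ choices of $y$ that give the same polynomial. Subtracting one of them from all of them, we obtain $\gg B^{-3d^2}\prod_jN_j$ distinct vectors $y(t)\in\Z[t]^d$ of degree less than $D$ that satisfy \eqref{small} and the identity
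$$y(t)\cdot h(u+tv)=0.$$
By \eqref{small}, each of these syzygies satisfies $y(t)\in M(u+tv)$ for \emph{every} $t\in\cT$.

Suppose that, for each $j$, their values at $t_j$ lie in a sublattice of $L_j$ of rank less than $k$. The minima of a sublattice are at least those of $L_j$. By \eqref{lattice}, \eqref{gap} and \eqref{small}, the number of possible values at $t_j$ is then
$$\ll B^{\gamma/3}\prod_{i<k}\big(1+X/\lambda_i(L_j)\big)\ll B^{-2\gamma/3}N_j.$$
So there are $O(B^{-2\gamma D/3}\prod_jN_j)$ syzygies, which is impossible since $2\gamma D/3>3d^2$.

Consequently, $k$ of the syzygies are independent at some $t_j$. Their wedge product $\xi(t)$ is a nonzero polynomial vector of degree less than $dD$, and $\xi(t)=\xi_{I_0}(t)\phi(u+tv)$ for all $t\in\cT$. Since $\#\cT>dD$, the polynomial $\xi_{I_0}$ is nonzero. Taking $a=\xi_I$ and $b=\xi_{I_0}$ proves Claim~\ref{claim_local}.

For Claim~\ref{claim_global}, we expand the coordinates of $z$ in overlapping digits. Fix an integer $J\ge3$ with $2/J<\eta$, and put $U=\lceil(4B)^{1/J}\rceil$. On the cube $\cC=\{0,\ldots,U^2-1\}^{m(J-1)}$, consider the affine map
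$$\pi\colon\cC\to\Z^m,\qquad\pi(t)_i=-2B+\sum_{j=0}^{J-2}t_{ij}U^j.$$
For large $B$, every $z\in[B]^m$ has exactly $U^{m(J-2)}$ preimages. Indeed, each of $t_{i0},\ldots,t_{i,J-3}$ in turn is prescribed modulo $U$. The last digit is then determined, and it lies in the allowed range because $2U^{J-1}\le z_i+2B<U^J$. Thus $\pi^{-1}(Z)$ is large in $\cC$, and each of its large subsets has large image in $[B]^m$.

An axis-parallel line of $\cC$ maps to a progression $u+tv$ with $|u|,|v|\ll B$ and $0\le t<U^2\le B^\eta$. By Claim~\ref{claim_local} and Lemma~\ref{lem_glue}, for a given $I$ the function $\phi_I\circ\pi$ is rational on a large set $S\subset\pi^{-1}(Z)$. Write it there as $P_1/P_2$, with $P_1$ and $P_2$ coprime.

The kernel of the linear part of $\pi$ is spanned by the vectors $\kappa=U\mathbf e_{ij}-\mathbf e_{i,j+1}$, where the $\mathbf e_{ij}$ form the standard basis. For each such $\kappa$, the cube is partitioned into $O(\#\cC/U)$ progressions with difference $\kappa$ and length at most $U$. By the Cauchy--Schwarz inequality, the pairs $(t,\ell)$ with $t\in S$ and $t+\ell\kappa\in S$ form a large subset of $\cC\times[U]$. The polynomial
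$$P_1(t+\ell\kappa)P_2(t)-P_1(t)P_2(t+\ell\kappa)$$
vanishes at all these pairs, so it is zero by the Schwartz--Zippel bound. Hence $P_1/P_2$ is constant along the fibers of $\pi$. Being coprime, $P_1$ and $P_2$ are polynomials in $\pi(t)$, and so $\phi_I$ is rational on $\pi(S)$. We replace $Z$ by $\pi(S)$ and repeat the argument for each $I$. This proves Claim~\ref{claim_global}.

We now derive a contradiction. Shrinking $Z$ and clearing denominators, we obtain a polynomial vector $\omega(z)$ with values in $\bigwedge^k\Q^d$, of bounded degree $E$, whose entries have no common factor, and such that $\omega(z)$ is a Pl\"ucker vector of $M(z)$ for all $z\in Z$. Since $M(z)$ is orthogonal to $h(z)$, the contraction $\iota_{h(z)}\omega(z)$ vanishes on $Z$, and hence identically. The homogeneous part $\omega_E$ of top degree therefore satisfies $\iota_H\omega_E=0$. As $H$ is a regular sequence, its Koszul complex is exact in degree $k\ge1$. Thus the entries of $\omega_E$ lie in the ideal $(H_1,\ldots,H_d)$, and we conclude that
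\begin{equation}\label{degree}
E\ge d-1.
\end{equation}

We must show that \eqref{degree} is incompatible with \eqref{height}, although the coefficients of $\omega$ depend on $B$. Choose linear combinations $p_1,p_2$ of the entries of $\omega$, with bounded integer coefficients, such that $\deg p_1=E$ and $p_2$ is coprime to $p_1$. This is possible because each choice only has to avoid boundedly many proper subspaces. After a bounded change of variables in ${\rm GL}_m(\Z)$, the coefficient of $z_1^E$ in $p_1$ is nonzero. The resultant of $p_1$ and $p_2$ with respect to $z_1$ is a nonzero polynomial of bounded degree. By the Schwartz--Zippel bound and the pigeonhole principle, we can specialize $z_2,\ldots,z_m$ to get coprime $p_1,p_2\in\Q[\tau]$, with $\deg p_1=E\ge\deg p_2$, such that the point $(p_1(\tau):p_2(\tau))\in\mathbb P^1(\Q)$ has height $O(B^{d-2})$ for $B^{1-o(1)}$ integers $|\tau|\ll B$. Call these integers \emph{admissible}.

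Rescale the pair $(p_1,p_2)$ so that its coefficients are integers with no common factor. Up to a scalar, it is the only nonzero pair of polynomials of degree at most $E$ with the given ratios at $2E+1$ admissible integers. By Cramer's rule, its coefficients are of size $B^{O(1)}$. So its resultant is a nonzero integer of size $B^{O(1)}$, which is divisible by $\gcd(p_1(\tau),p_2(\tau))$ for every integer $\tau$.

Discard the admissible $\tau$ that lie within $B^{1-1/(2E)}$ of a complex root of $p_1$. There remain $B^{1-o(1)}$ of them, and they satisfy $|p_1(\tau)|\ge B^{E-1/2}$. By \eqref{degree} and the height bound, they also satisfy $\gcd(p_1(\tau),p_2(\tau))\gg B^{1/2}$. The resultant has $B^{o(1)}$ divisors, so this gcd takes one value $r\gg B^{1/2}$ for $B^{1-o(1)}$ of these integers. Some $E+1$ of them lie in an interval of length $B^{o(1)}$, and their Vandermonde determinant $V$ satisfies $0<|V|\le B^{o(1)}$. By interpolation, $r$ divides $V$ times every coefficient of $p_1$ and $p_2$. Hence $r$ divides $V$, a contradiction.
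\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Since $R(f)\ge d$, any $d$ sufficiently general integer linear combinations $h_1,\ldots,h_d$ of $g_1,\ldots,g_n$ satisfy the hypothesis of Proposition~\ref{prop_relations}. Put $\varepsilon=1/(30d)$ and $Q=(\log B)^A$. Let $\Omega$ be the set of $z\in[B]^m$ such that
$$\gcd h(z)\le Q,\qquad|h(z)|\ge B^{d-1}/Q,\qquad\lambda_{d-1}\big(h(z)^\perp\big)\le B^{1+\varepsilon}.$$
For $A$ large enough, Lemma~\ref{lem_sieve} and Proposition~\ref{prop_relations} show that $\Omega$ has density $1-O((\log B)^{-2})$. Condition \eqref{good} holds, because $\gcd g(z)$ divides $\gcd h(z)$ and $|g(z)|\gg|h(z)|$.

Fix $z\in\Omega$, put $a=h(z)$, and choose independent $r_1,\ldots,r_{d-1}\in a^\perp$ of norm at most $B^{1+\varepsilon}$. If $\alpha\in[0,1]$ and $\|\alpha g(z)\|\le B^{\varepsilon-1}$, then $\alpha a=v+O(B^{\varepsilon-1})$ for some $v\in\Z^d$ with $|v|\ll|a|$. The $d-1$ integers $r_j\cdot v$ are $O(B^{2\varepsilon})$, and they determine $v$ up to an integer multiple of $a/\gcd(a)$. This leaves $O(QB^{2(d-1)\varepsilon})$ possibilities for $v$. Each of them confines $\alpha$ to an interval of length $O(B^{\varepsilon-1}/|a|)=O(QB^{\varepsilon-d})$. Averaging over $z$, we obtain
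$$\int_0^1\mu\ll Q^2B^{-d+2d\varepsilon}\ll B^{-d+1/10},$$
and Proposition~\ref{prop_criterion} applies.
\end{proof}

We now consider multilinear forms. The geometric rank does not depend on which block is omitted \cite{KMZ}. Indeed, single out two blocks, and let $c_r$ be the codimension, in the space of the other blocks, of the locus where the resulting bilinear form has rank $r$. Omitting either of the two blocks gives codimension $\min_r(c_r+r)$.

The next lemma is statement ii). Its inductive step is in the spirit of Davenport's shrinking lemma.

\begin{lem}\label{lem_zeros}
Let $\Phi$ be an integer polynomial in $d$ blocks, of degree at most one in each block, whose $d$-linear part has geometric rank at least $d+1$. Let $P(X_1,\ldots,X_d)$ be the density of its zeros in the box given by $|x^{(j)}|\le X_j$ for $1\le j\le d$. If $Y=B^{d/(d+1)}$, then
$$P(B,\ldots,B,Y)\ll\frac{(\log B)^{O(1)}}{B^{d-1}Y}.$$
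\end{lem}

\begin{proof}
An equation $a\cdot x+b=0$ has at most as many solutions with $|x|\le X$ as $a\cdot x=0$ has with $|x|\le2X$. By \eqref{lattice}, replacing $2X$ by $X$ changes the latter number by a bounded factor. Applying this to each block in turn, we may assume that $\Phi$ is $d$-linear.

Let $1\le X_0\le\min_jX_j$, and fix all blocks except the $j$th, so that the equation becomes $a\cdot x^{(j)}=0$. The choices for which $a=0$ have density $O(X_0^{-d-1})$ by the Schwartz--Zippel bound. For all other choices, \eqref{nu} gives $\nu_a(X_j)\ll(X_0/X_j)\nu_a(X_0)$. Doing this for $j=1,\ldots,d$ in succession, we obtain
\begin{equation}\label{shrink}
P(X_1,\ldots,X_d)\ll\frac{u(X_0)}{X_1\cdots X_d}+X_0^{-d-1},\qquad\text{where }u(X)=X^dP(X,\ldots,X).
\end{equation}
In particular, $u(X)\ll u(X^{d/(d+1)})+1$. After $O(\log\log X)$ iterations the argument of $u$ is bounded, so $u(X)\ll(\log X)^{O(1)}$ for large $X$. We conclude by applying \eqref{shrink} with $X_0=Y$.
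\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $F$ be the $d$-linear part of $f$, and write $f$ in the shape \eqref{shape} with $y=x^{(d)}$. Then $R(f)$ is the geometric rank of $F$, so $R(f)\ge2$ and $2R(f)\ge d+1$. Let $\Omega$ be the set of $z\in[B]^m$ with $\gcd g(z)\le Q$ and $|g(z)|\ge B^{d-1}/Q$, where $Q=(\log B)^A$. By Lemma~\ref{lem_sieve}, it has density $1-O((\log B)^{-2})$ if $A$ is large. Put $\varepsilon=1/(10d)$.

For $z,z'\in\Omega$, let $a=(g(z),g(z'))\in\Z^{2n}$, and let $I(a)$ be the measure of the set of $\alpha\in\fm$ with $\|\alpha a\|\le B^{\varepsilon-1}$. We have
$$\int_\fm\mu^2\ll B^{-2m}\sum_{z,z'\in\Omega}I(a).$$
Let $\lambda$ be the last successive minimum of $a^\perp$.

Suppose first that $\lambda\le B^{1-2\varepsilon}$. If $|\alpha a-v|\le B^{\varepsilon-1}$ with $v\in\Z^{2n}$, then $|r\cdot v|<1$, and hence $r\cdot v=0$, for $2n-1$ independent vectors $r\in a^\perp$. Thus $v=ua/q$, where $u\in\Z$ and $q=\gcd(a)\le Q$. It follows that $|\alpha-u/q|\ll QB^{\varepsilon-d}$, so $\alpha$ is major. In this case $I(a)=0$.

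Suppose next that $\lambda>B^{1-2\varepsilon}$. Put $X=\lfloor B^{1-\varepsilon}/4\rfloor$ and $Y=B^{d/(d+1)}\le X$. Using the Fej\'er kernel as a majorant, we have
$$I(a)\ll\int_0^1\prod_{i=1}^{2n}\Big|\frac1X\sum_{j=1}^Xe(j\alpha a_i)\Big|^2d\alpha\ll\nu_a(X).$$
We compare \eqref{nu} at $X$ and at $Y$. The leading factor gains $Y/X$, the factor containing $\lambda$ gains $O(YB^{2\varepsilon-1})$, and the other factors are no larger at $X$ than at $Y$. Therefore
$$I(a)\ll Y^2B^{3\varepsilon-2}\nu_a(Y).$$

The polynomial $y\cdot g(z)+y'\cdot g(z')$ has degree at most one in each of the $d$ doubled blocks. Its $d$-linear part is $F(x)+F(x')$, which has geometric rank $2R(f)\ge d+1$. Lemma~\ref{lem_zeros} bounds the average of $\nu_a(Y)$, and gives
$$\int_\fm\mu^2\ll Y^2B^{3\varepsilon-2}\,\frac{(\log B)^{O(1)}}{B^{d-1}Y}=B^{-d-\frac1{d+1}+3\varepsilon}(\log B)^{O(1)}.$$
Since $3\varepsilon<1/(d+1)$, Proposition~\ref{prop_criterion} applies.
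\end{proof}

\section{Comparison with the results in \cite{DS} and \cite{KW}}

The hypothesis of \cite[Theorem~1.3]{DS} is expressed in terms of the codimension $b(f)$ of the singular locus of the leading form of $f$. Suppose that $f$ is as in \eqref{shape} with $\deg g_0<d$, so that its leading form is $\sum_iy_iG_i(z)$. On a component of codimension $R(f)$ of the zero set of the $G_i$, their Jacobian matrix has generic rank at most $R(f)$. Hence $b(f)\le2R(f)$.

For these polynomials, which include all forms of bidegree $(1,d-1)$, Theorem~\ref{thm_main} thus replaces the condition $b(f)>(d-1)2^{d-1}$ by $b(f)\ge2d-1$. For multilinear forms, Theorem~\ref{thm2} replaces it by $b(f)\ge d+1$. On the other hand, the result of \cite{DS} needs no linear variables and has an explicit error term. The use of the $L^2$ norm of the sum over primes, in the second case of Proposition~\ref{prop_criterion}, also follows \cite{DS}.

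Kotsovolis and Woo \cite{KW} proved prime number theorems for the determinant and the Pfaffian using homogeneous dynamics. The unsigned analogues of these polynomials do not have comparable symmetry groups, but our results apply to them. Recall that the \emph{hafnian} of degree $d$ is the sum, over all perfect matchings of $\{1,\ldots,2d\}$, of the products of the variables $x_{ij}$ attached to the matched pairs.

\begin{prop}\label{last_prop}
For every $d\ge2$, the permanent of a generic $d\times d$ matrix and the hafnian of degree $d$ satisfy \eqref{BH}, with $\fS(f)>0$.
\end{prop}

\begin{proof}
Xie \cite{Xie} proved that, in characteristic different from $2$, the $d$ maximal permanents of a generic $(d-1)\times d$ matrix define a variety of codimension $d$. This had been conjectured in \cite{BCMV}. If $f$ is the permanent and $y$ is the first row, we therefore have $R(f)=d$.

If $f$ is the hafnian, let $y$ consist of the variables $x_{1j}$. Consider the linear subspace of the remaining variables on which $x_{ij}=0$ unless $2\le i\le d<j\le2d$. On this subspace the coefficients of the $x_{1j}$ restrict to zero for $j\le d$, and to the maximal permanents of a generic $(d-1)\times d$ matrix for $j>d$. The codimension of a cone cannot increase on restriction to a linear subspace, so $R(f)\ge d$.

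Theorem~\ref{thm_main} applies in both cases. Both polynomials take the value $1$, so $\fS(f)>0$.
\end{proof}

\begin{rmk}
The determinant, viewed as a multilinear form in its rows, has geometric rank $2$. Our hypotheses therefore fail for it when $d\ge4$, and our theorems do not contain those of \cite{KW}.
\end{rmk}

\begin{rmk}
Proposition~\ref{prop_relations} says that all successive minima of $h(z)^\perp$ are usually $B^{1+o(1)}$. This is an arithmetic counterpart of the semistability of the syzygy sheaf of a regular sequence of forms of equal degree. It fits the analogy between slopes of lattices at rational points and slopes of vector bundles on rational curves that is developed by Peyre in \cite{Peyre}.
\end{rmk}

\begin{thebibliography}{BCMV}

\bibitem[Bha]{Bhargava}
M.~Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

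\bibitem[BCMV]{BCMV}
A.~Boralevi, E.~Carlini, M.~Micha{\l}ek, and E.~Ventura, \emph{On the codimension of permanental varieties}, arXiv:2402.17839.

\bibitem[Cas]{Cassels}
J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[Dav]{Davenport}
H.~Davenport, \emph{Multiplicative number theory}, third edition, Springer, 2000.

\bibitem[DS]{DS}
K.~Destagnol and E.~Sofos, \emph{Rational points and prime values of polynomials in moderately many variables}, Bull. Sci. Math. \textbf{156} (2019); arXiv:1801.03082.

\bibitem[KMZ]{KMZ}
S.~Kopparty, G.~Moshkovitz, and J.~Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, arXiv:2002.09472.

\bibitem[KW]{KW}
G.~Kotsovolis and K.~Woo, \emph{Prime number theorems for polynomials from homogeneous dynamics}, arXiv:2312.11445.

\bibitem[May]{Maynard}
J.~Maynard, \emph{Primes represented by incomplete norm forms}, Forum Math. Pi \textbf{8} (2020), e3.

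\bibitem[Pey]{Peyre}
E.~Peyre, \emph{Beyond heights: slopes and distribution of rational points}, arXiv:1806.11437.

\bibitem[Xie]{Xie}
Y.~Xie, \emph{Dimensions of permanental varieties in arbitrary size}, arXiv:2609.27320.

\end{thebibliography}

\end{document}
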